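\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\tpsi}{\tilde{\psi}}

\begin{document}

\title{Darboux transformations of arbitrary order and algebraic solitons
of the semi-discrete massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $N$-fold Darboux transformation of the semi-discrete massive Thirring model is obtained in
closed form on an arbitrary background. Its eigenvalues may be multiple and may be embedded in
the continuous spectrum. Conversely, it gives every rational Darboux matrix which has the
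symmetries of the Lax pair and is regular where the Lax matrix degenerates. On zero background,
we compute the mass of the solutions, exclude blow-up under a condition with a sharp constant,
and prove that embedded eigenvalues produce trains of algebraic solitons which separate like
$\sqrt{|t|}$. The proof also settles a conjecture of Zhao, He, Feng, and Pelinovsky on rational
solutions of the continuous model.
\end{abstract}

\maketitle

\section{Introduction}

The massive Thirring model (MTM)
\begin{equation}\label{MTM}
\mi(u_t+u_x)+v=|v|^2u,\qquad \mi(v_t-v_x)+u=|u|^2v
\end{equation}
is an integrable nonlinear Dirac equation \cite{Thirring,Mikhailov}. Joshi and Pelinovsky
\cite{JP} discretized it along a non-characteristic direction with step $h>0$ and arrived at the
system
\begin{equation}\label{dMTM}
\left\{\begin{array}{l}
\displaystyle
4\mi\frac{dU_n}{dt}+Q_{n+1}+Q_n+\frac{2\mi}{h}(R_{n+1}-R_n)+U_n^2(\bar R_n+\bar R_{n+1})\\[2mm]
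\displaystyle\qquad
-U_n(|Q_{n+1}|^2+|Q_n|^2+|R_{n+1}|^2+|R_n|^2)-\frac{\mi h}{2}U_n^2(\bar Q_{n+1}-\bar Q_n)=0,\\[2mm]
\displaystyle
-\frac{2\mi}{h}(Q_{n+1}-Q_n)+2U_n-|U_n|^2(Q_{n+1}+Q_n)=0,\\[2mm]
\displaystyle
R_{n+1}+R_n-2U_n+\frac{\mi h}{2}|U_n|^2(R_{n+1}-R_n)=0,
\end{array}\right.
\end{equation}
where $n\in\mathbb Z$. We consider solutions with $U_n\in C^1$ and $R_n,Q_n\in C^0$ on a time
interval containing $0$. Put
$$
\kappa=\frac2h,\qquad S_n=\frac{\mi\kappa-|U_n|^2}{\mi\kappa+|U_n|^2},\qquad
\gamma_n=1+S_n=\frac{2\mi\kappa}{\mi\kappa+|U_n|^2}.
$$
By \cite{JP}, the system \eqref{dMTM} is the compatibility condition of the Lax pair
$\Phi_{n+1}=L_n\Phi_n$, $\frac{d}{dt}\Phi_n=M_n\Phi_n$ with
\begin{equation}\label{Lax}
L_n=\begin{pmatrix}\lambda+\mi\kappa S_n\lambda^{-1}&\gamma_nU_n\\
\gamma_n\bar U_n&\mi\kappa\lambda^{-1}-S_n\lambda\end{pmatrix},\quad
M_n=\frac{\mi}{2}\begin{pmatrix}\lambda^2-|R_n|^2&\lambda R_n-\lambda^{-1}Q_n\\
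\lambda\bar R_n-\lambda^{-1}\bar Q_n&|Q_n|^2-\lambda^{-2}\end{pmatrix}.
\end{equation}
The matrix $L_n$ extends smoothly to $U_n=\infty$, and
$\det L_n=-S_n(\lambda^2+\kappa^2\lambda^{-2})$.

Xu and Pelinovsky \cite{XP} found the one-fold Darboux transformation of \eqref{dMTM} for a simple
eigenvalue $\lambda_1^2\notin\mathbb R$, with two steps of the proof done by computer algebra.
They iterated it to get two solitons and obtained one algebraic soliton as a limit. Tsuchida
\cite{Ts} rewrote the same spectral problem in other variables and derived $N$-soliton solutions
for distinct simple eigenvalues on zero background. Other lattice versions of \eqref{MTM} are
treated in \cite{CF,MWZ}.

For the continuous system \eqref{MTM}, polynomial Darboux matrices were studied in \cite{Deg}.
Algebraic solitons correspond to embedded eigenvalues $\lambda^2<0$, and double ones were
constructed in \cite{HHP,LPT}. Zhao, He, Feng, and Pelinovsky \cite{ZHFP} obtained bounded
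rational solutions for an embedded eigenvalue of any multiplicity $N$. Their results on the mass
and the slow scattering of these solutions assume that a certain polynomial $\hat p_N$ has exactly
$N$ real roots. They checked this numerically for $N\le6$ and left the general case as a
conjecture.

Our aim is to describe the rational Darboux transformations of \eqref{dMTM} of all orders and to
analyze the solutions which they create. The substitution $\zeta=\lambda^2$,
$\Phi_n=(\mi\kappa\lambda^{-1}-\lambda)^n(\phi_n,\lambda\psi_n)^T$ turns the Lax pair into
\begin{subequations}\label{lin}
\begin{align}
&(\mi\kappa-\zeta)(\phi_{n+1}+\phi_n)=\gamma_n(\mi\kappa\phi_n+\zeta U_n\psi_n),\qquad
\mi\kappa(\psi_{n+1}-\psi_n)=\bar U_n(\phi_{n+1}+\phi_n),\label{lin-n}\\
&\dot\phi_n=\tfrac{\mi}{2}\big[(\zeta-|R_n|^2)\phi_n+(\zeta R_n-Q_n)\psi_n\big],\quad
\dot\psi_n=\tfrac{\mi}{2}\big[(\bar R_n-\zeta^{-1}\bar Q_n)\phi_n+(|Q_n|^2-\zeta^{-1})\psi_n\big].
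\label{lin-t}
\end{align}
\end{subequations}
A dot denotes $d/dt$ and a star denotes the conjugate transpose. We call
$A,K\in\mathbb C^{N\times N}$ and $p,q\in\mathbb C^N$ \emph{Darboux data} if
$0,\pm\mi\kappa\notin\spec A$, no eigenvector of $A^*$ is orthogonal to both $p$ and $q$, and
\begin{equation}\label{constr}
K+K^*=qq^*,\qquad KA^*+AK^*=-pp^*.
\end{equation}
Given the first of these equations, the second is equivalent to
\begin{equation}\label{Syl}
AK-KA^*=pp^*+Aqq^*.
\end{equation}
If $A$ and $A^*$ have no common eigenvalue, then \eqref{Syl} determines $K$ and implies
\eqref{constr}. Data with negative eigenvalues of arbitrary multiplicities are listed in
Lemma~\ref{lem-jets}.

Given a solution of \eqref{dMTM}, let $p_n(t),q_n(t)\in\mathbb C^N$ solve \eqref{lin} with $\zeta$
replaced by $A$. Define
$$
\rho_n=(A-\mi\kappa)^{-1}(p_n+U_nq_n),\qquad a_n=p_n+R_nq_n,\qquad b_n=A^{-1}(q_n+\bar Q_np_n),
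$$
and let $K_n(t)$ solve
\begin{equation}\label{Kev}
K_{n+1}-K_n=(p_{n+1}+p_n)\rho_n^*,\qquad \dot K_n=\tfrac{\mi}{2}(p_na_n^*+q_nb_n^*).
\end{equation}
The values of $p_n,q_n,K_n$ at $(n,t)=(0,0)$ are $p,q,K$. The first two theorems are our main
result.

\begin{theorem}\label{th-DT}
For every solution of \eqref{dMTM} and all Darboux data, the equations \eqref{Kev} are compatible
and $K_n(t)$ is invertible for all $(n,t)$. Put $y_n=K_n^{-1}p_n$, $z_n=K_n^{-1}q_n$, and
\begin{equation}\label{new}
U_n^{[N]}=\frac{U_n+\mi\kappa z_n^*\rho_n}{1+y_n^*\rho_n},\qquad
R_n^{[N]}=R_n-z_n^*a_n,\qquad Q_n^{[N]}=Q_n+b_n^*y_n.
\end{equation}
The numerator and the denominator of $U_n^{[N]}$ never vanish together. The matrix
\begin{equation}\label{T}
T_n(\lambda)=I-\begin{pmatrix}p_n^*Gy_n&\lambda q_n^*Gy_n\\
\lambda p_n^*Gz_n&\lambda^2q_n^*Gz_n\end{pmatrix},\qquad G=(\lambda^2-A^*)^{-1},
\end{equation}
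maps solutions of the Lax pair for $(U,R,Q)$ to solutions of the Lax pair for the potentials
\eqref{new}. These potentials satisfy \eqref{dMTM} at every $(n,t)$ where $U_n^{[N]}$ is finite.
\end{theorem}

For $N=1$ and $A=\lambda_1^2\notin\mathbb R$, the expressions \eqref{new} are those of
\cite[Theorem 1]{XP} multiplied by the constant phase $-\lambda_1/\bar\lambda_1$.

\begin{theorem}\label{th-all}
Let $T_n(\lambda;t)$ be rational in $\lambda$ and map solutions of the Lax pair for $(U,R,Q)$ to
solutions of the Lax pair for $(\tilde U,\tilde R,\tilde Q)$. Assume that $T$ has no poles at
$\lambda^4=-\kappa^2$ and that
\begin{equation}\label{sym}
T(-\lambda)=\sigma_3T(\lambda)\sigma_3,\qquad T(\bar\lambda)^*T(\lambda)=I,\qquad
\sigma_3=\diag(1,-1).
\end{equation}
Then $T$ is a constant diagonal unitary matrix times the matrix \eqref{T} for some Darboux data
with $N\ge0$, and $(\tilde U,\tilde R,\tilde Q)$ equals \eqref{new} up to a constant phase.
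\end{theorem}

The next two theorems concern the background $(U,R,Q)=(0,0,0)$.

\begin{theorem}\label{th-mass}
Let the eigenvalues $\zeta_j=|\zeta_j|e^{\mi\theta_j}$ of $A$, repeated with multiplicity, have
$\theta_j\in(0,\pi]$, and let no eigenvector of $A^*$ be orthogonal to $p$ or to $q$.
\begin{itemize}
\item[(a)] For every $t$,
$\ \sum_{n\in\mathbb Z}\arctan\big(\frac h2|U_n^{[N]}(t)|^2\big)=\theta_1+\dots+\theta_N$.
\item[(b)] If $\sum_j|\zeta_j|^{1/2}\sin(\theta_j/2)<h^{-1/2}$, then $U_n^{[N]}(t)$ is finite for
all $(n,t)$. The constant $h^{-1/2}$ cannot be increased.
\item[(c)] If $h\ne2$, $N=1$, $|\zeta_1|=\kappa$, and $\theta_1\in(\frac\pi2,\pi)$, then each
$U_n^{[1]}$ becomes infinite exactly once. Hence \eqref{dMTM} has exponentially localized
solutions which blow up in finite time.
\end{itemize}
\end{theorem}

For $k\in(0,\pi)$, we introduce the dispersion relation and the profile of the algebraic soliton,
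$$
\omega(k)=\frac1h\tan\frac k2+\frac h4\cot\frac k2,\qquad
\mathcal U_k(X)=\frac{\sqrt{2\kappa\sin k}}{e^{\mi k}+2\mi X\sin k}.
$$
Note that $\omega''>0$. We also define polynomials $w_j$ and $D_N$ by
\begin{equation}\label{DN}
w(\varepsilon):=e^{\mi\xi\varepsilon-\mi\varepsilon^2/2}=\sum_{j\ge0}w_j(\xi)\varepsilon^j,\qquad
D_N(\xi)=\det\big(w_{j+l+1}(\xi)\big)_{j,l=0}^{N-1}.
\end{equation}
For example, $D_2$ is proportional to $\xi^4-3$.

\begin{theorem}\label{th-alg}
\textup{(a)} The polynomial $D_N$ has exactly $N$ real roots $\xi_{N,1},\dots,\xi_{N,N}$, and they
are simple.

\textup{(b)} Take any Darboux data whose distinct eigenvalues are $-\kappa\tan(k_m/2)$ with
$k_m\in(0,\pi)\setminus\{\frac\pi2\}$ and with multiplicities $N_m$. There are real constants
$x_{m,j}^\pm$ and $\varphi_{m,j}^\pm$ such that
$$
U_n^{[N]}(t)-\sum_m\sum_{j=1}^{N_m}e^{\mi(k_mn-\omega(k_m)t+\varphi_{m,j}^\pm)}\,
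\mathcal U_{k_m}\Big(n-\omega'(k_m)t-\xi_{N_m,j}\sqrt{\omega''(k_m)|t|}-x_{m,j}^\pm\Big)
$$
tends to zero in $\ell^2(\mathbb Z)$ as $t\to\pm\infty$.
\end{theorem}

\begin{corollary}\label{cor}
For every $N$, the polynomial $\hat p_N$ of \cite{ZHFP} has exactly $N$ real roots. Therefore,
\cite[Theorem 3]{ZHFP} holds unconditionally: the $N$-th rational solution of \eqref{MTM} has mass
$\int(|u|^2+|v|^2)dx=4\pi N$, and for large $|t|$ its denominator $P_N(\cdot,t)$ has $N(N-1)/2$
roots in the upper half-plane and $N(N+1)/2$ roots in the lower half-plane.
\end{corollary}

Several of our tools are borrowed. Writing a Darboux matrix as a transfer function with a matrix
eigenvalue is the idea of A.~Sakhnovich's generalized B\"acklund--Darboux transformation
\cite{S1,S2}. Related vectorial transformations based on Lyapunov equations are known for the
nonlinear Schr\"odinger and Fokas--Lenells equations \cite{CMH,MHY}. The invariant subspace
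argument in Lemma~\ref{lem-K} is familiar from linear systems theory, and the proof of
Theorem~\ref{th-all} adapts the realization theory of unitary rational matrices \cite{AG} to the
symmetries \eqref{sym}. Finally, $D_N(\xi)$ is proportional to the generalized Hermite polynomial
$H_{N,N}(e^{\mi\pi/4}\xi/\sqrt2)$. Real roots of generalized Hermite polynomials were counted in
\cite{MR}, whereas Theorem~\ref{th-alg}(a) counts roots on a diagonal.

Section~\ref{sec-DT} contains the proofs of Theorems~\ref{th-DT} and~\ref{th-all}.
Theorems~\ref{th-mass} and~\ref{th-alg} and Corollary~\ref{cor} are proven in
Section~\ref{sec-zero}. Section~\ref{sec-const} makes the transformation explicit on a constant
background, and Section~\ref{sec-end} lists open questions.

\section{Proof of the $N$-fold Darboux transformation}\label{sec-DT}

In this section, quantities without an index are evaluated at $(n,t)$, and
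$\Delta f=f_{n+1}-f_n$. We put
$$
s=\phi_{n+1}+\phi_n,\qquad \sigma=p_{n+1}+p_n,\qquad c=\frac{\bar U}{\mi\kappa},\qquad
g=-\frac1{\mi\kappa\gamma}=\frac{\mi\kappa+|U|^2}{2\kappa^2},
$$
so that $g+\bar g=|c|^2$ and $1+\mi\kappa g=\mi\kappa\bar g$. The equations for $p$ and $q$ read
\begin{align}
&\sigma=-\gamma(\mi\kappa\rho+Uq),\quad\text{that is,}\quad \rho=g\sigma+\bar cq,
\qquad\quad \Delta q=c\sigma,\label{pq-n}\\
&\dot p=\tfrac{\mi}{2}(Aa-|R|^2p-Qq),\qquad\quad
\dot q=\tfrac{\mi}{2}(\bar Rp+|Q|^2q-b).\label{pq-t}
\end{align}

\begin{lemma}\label{lem-bil}
Every solution of \eqref{lin} with $\zeta\ne0,\pm\mi\kappa$ satisfies
\begin{equation}\label{bil}
\Delta(\phi p^*+\zeta\psi q^*)=s\rho^*(\zeta-A^*),\qquad
\frac d{dt}(\phi p^*+\zeta\psi q^*)=\frac{\mi}{2}(\phi a^*+\psi b^*)(\zeta-A^*).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lin-n}, $\Delta\psi=cs$ and $\phi-\zeta\bar c\psi=(\zeta-\mi\kappa)gs$. Together with
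\eqref{pq-n}, this gives
\begin{align*}
\Delta(\phi p^*+\zeta\psi q^*)
&=s(\zeta cq^*-p^*)+\big[(1+\zeta|c|^2)s-\phi+\zeta\bar c\psi\big]\sigma^*\\
&=s\big[\zeta cq^*-p^*+(\zeta+\mi\kappa)\bar g\sigma^*\big]
=s\big[(\zeta+\mi\kappa)\rho^*-(p+Uq)^*\big].
\end{align*}
The first identity follows since $(p+Uq)^*=\rho^*(A^*+\mi\kappa)$. By \eqref{lin-t} and
\eqref{pq-t}, the time derivative equals
$\frac{\mi}{2}\big[\phi(\zeta p^*+\zeta\bar Rq^*-a^*A^*)+\psi(\zeta b^*-Qp^*-q^*)\big]$,
which is the second identity.
\end{proof}

\begin{lemma}\label{lem-K}
The equations \eqref{Kev} are compatible. Their solution satisfies \eqref{constr} and is invertible
at every $(n,t)$.
\end{lemma}

\begin{proof}
Since $\Delta$ and $d/dt$ commute, \eqref{bil} implies
\begin{equation}\label{closed}
\frac d{dt}(s\rho^*)=\frac{\mi}{2}\Delta(\phi a^*+\psi b^*)
\end{equation}
for $\zeta\notin\spec A^*$, and by continuity for all $\zeta\ne0,\pm\mi\kappa$. Let
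$(\phi^{(1)},\psi^{(1)})$ and $(\phi^{(2)},\psi^{(2)})$ be the solutions of \eqref{lin} with initial
values $(1,0)$ and $(0,1)$. They are analytic in $\zeta$ near $\spec A$, and
$$
p_n=\phi_n^{(1)}(A)p_0(0)+\phi_n^{(2)}(A)q_0(0),\qquad
q_n=\psi_n^{(1)}(A)p_0(0)+\psi_n^{(2)}(A)q_0(0).
$$
By linearity, \eqref{bil} and \eqref{closed} remain true when $(\phi,\psi)$ is replaced by $(p,q)$
and $\zeta$ by left multiplication by $A$. Then \eqref{closed} is the compatibility of \eqref{Kev},
and \eqref{bil} says that $AK-KA^*-pp^*-Aqq^*$ is constant. Furthermore,
\begin{gather*}
\Delta(K+K^*)=|c|^2\sigma\sigma^*+c\sigma q^*+\bar cq\sigma^*=\Delta(qq^*),\\
\frac d{dt}(K+K^*)=\frac{\mi}{2}(\bar Rpq^*-Rqp^*+qb^*-bq^*)=\frac d{dt}(qq^*).
\end{gather*}
Thus \eqref{constr} holds everywhere.

Suppose that $K\eta=0$ at some $(n,t)$. The first equation in \eqref{constr} gives $q^*\eta=0$ and
then $K^*\eta=0$. The second gives $p^*\eta=0$ and then $KA^*\eta=0$. If $\ker K\neq0$, it therefore
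contains an eigenvector $\eta$ of $A^*$ orthogonal to $p$ and $q$. The pair $(\eta^*p,\eta^*q)$
solves \eqref{lin} for some $\zeta\in\spec A$ and vanishes at one point. Since
$\zeta\ne0,\pm\mi\kappa$, it also vanishes at $(0,0)$, contrary to the definition of Darboux data.
\end{proof}

Fix $\zeta\notin\spec A^*\cup\{0,\pm\mi\kappa\}$ and a solution of \eqref{lin}. Define the rows
$\Omega,E$ and the scalars $\tphi,\tpsi$ by
\begin{equation}\label{dress}
\Omega=(\phi p^*+\zeta\psi q^*)(\zeta-A^*)^{-1},\quad E=\Omega K^{-1},\quad
\tphi=\phi-Ep,\quad\tpsi=\psi-Eq.
\end{equation}
Then $(\tphi,\lambda\tpsi)^T=T(\lambda)(\phi,\lambda\psi)^T$ with $T$ given by \eqref{T}.

\begin{lemma}\label{lem-alg}
The matrix \eqref{T} satisfies \eqref{sym}. Moreover,
\begin{equation}\label{key}
E(A-\zeta)=\tphi y^*+\zeta\tpsi z^*,
\end{equation}
and every $\eta\in\mathbb C^N$ satisfies
\begin{equation}\label{norms}
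|z^*\eta|^2=2\Re(\eta^*K^{-1}\eta),\qquad |y^*\eta|^2=-2\Re(\eta^*K^{-1}A\eta).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{constr} by $K^{-1}$ on the left and by $(K^*)^{-1}$ on the right gives
\eqref{norms}. Next,
$$
\phi p^*+\zeta\psi q^*=EK(\zeta-A^*),\qquad pp^*+\zeta qq^*=K(\zeta-A^*)+(\zeta-A)K^*.
$$
Hence $\tphi p^*+\zeta\tpsi q^*=E(A-\zeta)K^*$, which is \eqref{key}. For real $\zeta$, the same
two relations give
$$
|\tphi|^2+\zeta|\tpsi|^2-|\phi|^2-\zeta|\psi|^2
=E(pp^*+\zeta qq^*)E^*-2\Re\big(EK(\zeta-A^*)E^*\big)=0.
$$
So $T$ is unitary for real $\lambda$, and the second symmetry in \eqref{sym} follows by analytic
continuation. The first one is clear from \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-DT}]
By Lemma~\ref{lem-bil}, $\Delta\Omega=s\rho^*$ and $\dot\Omega=\frac{\mi}{2}(\phi a^*+\psi b^*)$.

We begin with the shift in $n$. Put
$$
\alpha=1+y^*\rho,\qquad\beta=U+\mi\kappa z^*\rho,\qquad\chi=\mi\kappa\rho^*K^{-1}\rho+U\rho^*z.
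$$
By \eqref{Kev} and \eqref{pq-n}, $d:=\det K_{n+1}/\det K_n=1+\rho^*K^{-1}\sigma=1-\gamma\chi$.
Using \eqref{norms} with $\eta=\rho$ and $A\rho=\mi\kappa\rho+p+Uq$, we find
$|\alpha|^2=1-2\Re\chi$ and $|\beta|^2=|U|^2+2\kappa\Im\chi$. Therefore,
\begin{equation}\label{d}
\mi\kappa|\alpha|^2+|\beta|^2=(\mi\kappa+|U|^2)\,d .
\end{equation}
Since $d\neq0$, the numbers $\alpha$ and $\beta$ do not vanish together.

Let $\hat s=s-E\sigma$. Then $\Delta E=\hat s\rho^*K_{n+1}^{-1}=d^{-1}\hat s\rho^*K^{-1}$, so that
$$
\tphi_{n+1}+\tphi_n=\hat s-(\Delta E)(\sigma-p)=\frac{\bar\alpha\hat s}{d},\qquad
\Delta\tpsi=c\hat s-(\Delta E)(q+c\sigma)=\frac{\bar\beta\hat s}{\mi\kappa d}.
$$
It follows from \eqref{pq-n} that
$(\mi\kappa-\zeta)\sigma=\gamma(\mi\kappa p+\zeta Uq)-\mi\kappa\gamma(A-\zeta)\rho$. With
\eqref{key}, this yields
$$
(\mi\kappa-\zeta)\hat s=\gamma\big[\mi\kappa\tphi+\zeta U\tpsi+\mi\kappa E(A-\zeta)\rho\big]
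=\gamma(\mi\kappa\alpha\tphi+\zeta\beta\tpsi).
$$
Eliminating $\hat s$ and using \eqref{d}, we obtain
$$
\begin{pmatrix}\tphi_{n+1}+\tphi_n\\ \tpsi_{n+1}-\tpsi_n\end{pmatrix}
=\frac{2(\mi\kappa\alpha\tphi_n+\zeta\beta\tpsi_n)}
{(\mi\kappa-\zeta)(\mi\kappa|\alpha|^2+|\beta|^2)}
\begin{pmatrix}\mi\kappa\bar\alpha\\ \bar\beta\end{pmatrix}.
$$
This is \eqref{lin-n} with $U$ replaced by $\beta/\alpha=U^{[N]}$, including the limiting case
$\alpha=0$.

We turn to the evolution in $t$. We have $\dot E=\frac{\mi}{2}(\tphi a^*+\tpsi b^*)K^{-1}$. By
\eqref{pq-t}, the vectors $p$ and $q$ satisfy \eqref{lin-t} with the additional terms
$\frac{\mi}{2}(A-\zeta)a$ and $\frac{\mi}{2}\zeta^{-1}(A-\zeta)b$ on the right-hand sides.
Differentiating \eqref{dress} and using \eqref{key}, we get
\begin{align*}
-2\mi\frac{d\tphi}{dt}&=\big(\zeta-|R|^2-2\Re(a^*y)\big)\tphi+\big(\zeta R^{[N]}-Q^{[N]}\big)\tpsi,\\
-2\mi\frac{d\tpsi}{dt}&=\big(\overline{R^{[N]}}-\zeta^{-1}\overline{Q^{[N]}}\big)\tphi
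+\big(|Q|^2-2\Re(b^*z)-\zeta^{-1}\big)\tpsi.
\end{align*}
By \eqref{norms}, $|z^*a|^2=2\Re(a^*y+Ra^*z)$ and $|y^*b|^2=-2\Re(b^*z+\bar Qb^*y)$. Hence
$$
|R^{[N]}|^2=|R|^2+2\Re(a^*y),\qquad |Q^{[N]}|^2=|Q|^2-2\Re(b^*z),
$$
and $(\tphi,\tpsi)$ solves \eqref{lin-t} with the new potentials.

As $T$ is invertible for real $\lambda$, the new Lax pair has a fundamental matrix of solutions.
It is therefore compatible, which gives \eqref{dMTM} wherever $U_n^{[N]}$ is finite.
\end{proof}

For Theorem~\ref{th-all}, we recall some standard facts \cite{Kailath}. A rational matrix function
which vanishes at infinity can be written as $\mathcal C(\zeta-\mathcal A)^{-1}\mathcal B$. If the
size of $\mathcal A$ is minimal, then its eigenvalues are the poles of the function, no eigenvector
of $\mathcal A$ lies in $\ker\mathcal C$, and the columns of the matrices $\mathcal A^j\mathcal B$
span the whole space. Any two minimal realizations are similar.

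\begin{proof}[Proof of Theorem \ref{th-all}]
By \eqref{sym}, $T$ is bounded on the real line. Hence it is regular at $\lambda=0$ and
$\lambda=\infty$, where it is diagonal and unitary. Multiplying $T$ on the left by a constant
diagonal unitary matrix changes only the phase of $(\tilde U,\tilde R,\tilde Q)$. We may thus
assume that $T_{11}(\infty)=T_{22}(0)=1$ at $(n,t)=(0,0)$.

We first work at this point. The function
$$
F(\zeta)=\begin{pmatrix}T_{11}-1&\lambda^{-1}T_{21}\\
\lambda^{-1}T_{12}&\lambda^{-2}(T_{22}-1)\end{pmatrix}
$$
is rational in $\zeta$, vanishes at infinity, and is regular at $0,\pm\mi\kappa$. Write a minimal
realization as $F=-(p\ q)^*(\zeta-A^*)^{-1}(y\ z)$, which defines $A,p,q,y,z$. Then $T$ has the
form \eqref{T}, $0,\pm\mi\kappa\notin\spec A$, and no eigenvector of $A^*$ is orthogonal to both
$p$ and $q$. It remains to find $K$.

The map $T$ reads $(\tphi,\tpsi)=(\phi,\psi)-\Omega\,(y\ z)$ with $\Omega$ as in \eqref{dress}.
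Hence
$$
\Omega(\zeta B-A^*-yp^*)=\tphi p^*+\zeta\tpsi q^*,\qquad B:=I-zq^*,\qquad
\det B=T_{22}(\infty)\ne0.
$$
This gives the function $F$ associated with $T^{-1}$. By \eqref{sym}, it equals
$F(\bar\zeta)^*$, so that
$$
(p\ q)^*B^{-1}\big(\zeta-(A^*+yp^*)B^{-1}\big)^{-1}(y\ z)=-(y\ z)^*(\zeta-A)^{-1}(p\ q).
$$
The right-hand side is a minimal realization, and the left-hand side has the same size. So there
is an invertible $K$ with
$$
K(y\ z)=(p\ q),\qquad K(A^*+yp^*)=AKB,\qquad (p\ q)^*=-(y\ z)^*KB.
$$
Since $KB=K-qq^*$, the second relation is \eqref{Syl}. Together with its adjoint, it shows that
$Y=K+K^*-qq^*$ satisfies $AY=YA^*$. The first and third relations give $Yy=Yz=0$. Thus $Y$
annihilates all the vectors $(A^*)^jy$ and $(A^*)^jz$, and $Y=0$. So $A,K,p,q$ are Darboux data.

Let $T'$ be the matrix \eqref{T} built from these data for all $(n,t)$, and let $\Xi=T'T^{-1}$.
Since $\Xi=I$ at $(0,0)$, we have $\Xi=W'W^{-1}$, where $W,W'$ are the fundamental matrices of the
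two transformed Lax pairs which equal $I$ at $(0,0)$. They are analytic and invertible unless
$\lambda=0$, $\lambda=\infty$, or $\lambda^4=-\kappa^2$. At those points, $T'$ and
$T^{-1}=T(\bar\lambda)^*$ are regular. By Liouville's theorem, $\Xi$ does not depend on $\lambda$,
and so it is diagonal and unitary. It satisfies $\Xi_{n+1}\tilde L_n=L_n'\Xi_n$ and
$\dot\Xi+\Xi\tilde M=M'\Xi$. In the first equation, the coefficient of $\lambda$ in the $(1,1)$
entry and that of $\lambda^{-1}$ in the $(2,2)$ entry give $\Xi_{n+1}=\Xi_n$. In the second, the
off-diagonal entries give $|\tilde R|=|R'|$ and $|\tilde Q|=|Q'|$, after which the diagonal entries
give $\dot\Xi=0$. Hence $\Xi=I$.
\end{proof}

\section{Solitons of arbitrary order on zero background}\label{sec-zero}

On zero background, $q_n$ does not depend on $n$, and
\begin{equation}\label{zero}
p_n=Z^ne^{\frac{\mi}{2}At}p,\quad q_n=e^{-\frac{\mi}{2}A^{-1}t}q,\quad
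K_{n+1}=K_n-2\mi\kappa\rho_n\rho_n^*,\quad Z=(\mi\kappa+A)(\mi\kappa-A)^{-1}.
\end{equation}
We shall use that the expressions \eqref{new} are invariant under a change of basis
\begin{equation}\label{gauge}
(A,K,p,q)\mapsto(CAC^{-1},CKC^*,Cp,Cq),
\end{equation}
where $C$ may be chosen differently at each $(n,t)$.

\subsection{Mass of the solutions}

We prove Theorem~\ref{th-mass}(a) at a fixed $t$. Choose a basis in which $A=A_1\oplus A_2$, where
$A_1$ has its eigenvalues in the open upper half-plane and $A_2$ has $N'$ negative eigenvalues.
For an invertible matrix $K$ with $K+K^*\ge0$, let $\Theta(K)$ be the sum of the arguments of its
eigenvalues, each taken in $[-\frac\pi2,\frac\pi2]$. This is a continuous branch of $\arg\det K$.

Along the segment $K_n-2\mi\kappa\tau\rho_n\rho_n^*$, $\tau\in[0,1]$, the Hermitian part is
constant and the determinant equals $(1-\tau+\tau d)\det K_n$. By \eqref{d},
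$d=|\alpha|^2-\mi|\beta|^2/\kappa$. Hence the determinant does not vanish, and
\begin{equation}\label{tele}
\arctan\big(|U_n^{[N]}|^2/\kappa\big)=\Theta(K_n)-\Theta(K_{n+1}).
\end{equation}

Write $K_n=\frac12q_nq_n^*-\mi H_n$, so that $H_n$ is Hermitian and
$\Delta H_n=2\kappa\rho_n\rho_n^*$. The vectors $\eta$ with $\eta^*\rho_n\to0$ as $n\to+\infty$
form a $Z^*$-invariant subspace. It contains no eigenvector, because the eigenvalues of $Z$ have
modulus at least one and no eigenvector of $A^*$ is orthogonal to $p$. So it is trivial, and
$\eta^*H_n\eta$ increases to $+\infty$ for every $\eta\ne0$. By compactness of the unit sphere, the
smallest eigenvalue of $H_n$ tends to $+\infty$. Since the eigenvalues of $K_n$ lie in its
numerical range, $\Theta(K_n)\to-N\pi/2$ as $n\to+\infty$.

Now let $n\to-\infty$, and denote the blocks of $K_n$ by $K^{jl}$. The same argument gives
$\Theta(K^{22})\to N'\pi/2$ and $(K^{22})^{-1}\to0$. The first block of $\rho_n$ decays
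exponentially and the second grows at most polynomially. Hence $K^{12}$ and $K^{21}$ are bounded,
and $K^{11}$ has a limit $K_-$. Let $\hat q$ be the first block of $q_n$. By \eqref{Syl},
$A_1K_--K_-A_1^*=A_1\hat q\hat q^*$, whose only solution is
$$
K_-=-\mi A_1\Gamma,\qquad
\Gamma=\int_0^\infty e^{\mi A_1\tau}\hat q\hat q^*e^{-\mi A_1^*\tau}d\tau.
$$
The assumption on $q$ gives $\Gamma>0$. Multiplying $K^{12}$ and $K^{21}$ by $\tau\in[0,1]$
preserves the inequality $K+K^*\ge0$. By the Schur complement formula, it changes the determinant
by a factor $1+o(1)$, uniformly in $\tau$. Therefore, $\Theta(K_n)\to\Theta(K_-)+N'\pi/2$.

Finally, $K_-+\tau\Gamma=(\tau-\mi A_1)\Gamma$ for $\tau\ge0$. The difference
$\Theta(K_-+\tau\Gamma)-\sum_{\theta_j<\pi}\arg(\tau-\mi\zeta_j)$ is continuous, takes values in
$2\pi\mathbb Z$, and tends to $0$ as $\tau\to\infty$. Hence
$\Theta(K_-)=\sum_{\theta_j<\pi}(\theta_j-\frac\pi2)$. The sum of \eqref{tele} over $n$ is thus
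$\sum_{\theta_j<\pi}\theta_j+N'\pi$, as claimed.

\subsection{Regularity and blow-up}

We prove Theorem~\ref{th-mass}(b) and (c). On zero background, $\bar\alpha=T_{11}(\lambda_0)$ with
$\lambda_0=(\mi-1)h^{-1/2}$, because $\lambda_0^2=-\mi\kappa$. Let $\nu_j$ be the square root of
$\bar\zeta_j$ with $\Im\nu_j=|\zeta_j|^{1/2}\sin(\theta_j/2)$. If $\alpha=0$ at some $(n,t)$, then
$$
f(\lambda)=T_{11}(\lambda)\,\frac{\lambda-\bar\lambda_0}{\lambda-\lambda_0}
\prod_{j=1}^N\frac{\lambda-\nu_j}{\lambda-\bar\nu_j}
$$
is analytic and bounded in the closed upper half-plane. Since $T$ is unitary on the real line, the
maximum principle gives $|f|\le1$. On the other hand, $T_{11}=1+\mathcal O(\lambda^{-2})$, so that
$$
f(\mi\tau)=1+\frac2\tau\Big(h^{-1/2}-\sum_j\Im\nu_j\Big)+\mathcal O(\tau^{-2})
\quad\text{as }\tau\to+\infty.
$$
Hence $\sum_j\Im\nu_j\ge h^{-1/2}$, which proves the first claim in (b).

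For $N=1$ and $\theta_1<\pi$, the relations \eqref{constr} give
$$
K_n=\frac{|p_n|^2+\zeta_1|q_n|^2}{2\mi\Im\zeta_1},\qquad
\alpha=-\frac{\bar\zeta_1K_n+\mi\kappa\bar K_n}{(\zeta_1-\mi\kappa)\bar K_n}.
$$
So $\alpha=0$ if and only if $|\zeta_1|=\kappa$ and
$\arg(|p_n/q_n|^2+\zeta_1)=\frac{\theta_1}2+\frac\pi4$. This argument decreases from $\theta_1$ to
$0$ as $|p_n/q_n|$ grows from $0$ to $\infty$. For $\theta_1>\frac\pi2$, the equality thus holds
at exactly one value of $|p_n/q_n|$, and this value can be prescribed at $(0,0)$. Since
$\kappa^{1/2}\sin(\theta_1/2)\to h^{-1/2}$ as $\theta_1\to\frac\pi2$, the constant in (b) is sharp.

For $|\zeta_1|=\kappa$, we have
$|p_n/q_n|=|p/q|\,|Z|^ne^{-\frac t2(\kappa-\kappa^{-1})\sin\theta_1}$ with $|Z|>1$. If $h\ne2$,
the critical value is reached once at each site, at instants which form an arithmetic progression.
Between consecutive instants, the solution is finite and decays exponentially as $|n|\to\infty$.
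This proves (c).

\subsection{Real roots of $D_N$}

We identify a vector in $\mathbb C^N$ with a power series in $\varepsilon$ modulo $\varepsilon^N$,
and a matrix with a power series in $(\varepsilon,\delta)$ modulo $\varepsilon^N$ and $\delta^N$.
The vector $e_0$ corresponds to $1$, the vector $w$ to the series in \eqref{DN}, and the shift
matrix $J$ to multiplication by $\varepsilon$. Let $\cH(\xi)$ be the Hermitian matrix
\begin{equation}\label{H}
\cH=\frac{w(\varepsilon)/w(\delta)-1}{\mi(\varepsilon-\delta)}
=\int_0^{\xi-(\varepsilon+\delta)/2}e^{\mi(\varepsilon-\delta)\tau}d\tau.
\end{equation}
We have $\mi w(\delta)\cH=\sum w_{j+l+1}\varepsilon^j\delta^l$, and multiplication by $w(\delta)$
is unipotent. Hence $\det\cH=\mi^{-N}D_N$.

\begin{lemma}\label{lem-cross}
If $\xi\in\mathbb R$ and $0\ne\eta\in\ker\cH(\xi)$, then $|e_0^*\eta|=|w^*\eta|\ne0$. In
particular, $\dim\ker\cH(\xi)\le1$.
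\end{lemma}

\begin{proof}
Multiply \eqref{H} by $\mi(\varepsilon-\delta)$, and separately apply
$\varepsilon\partial_\varepsilon+\delta\partial_\delta+1$ to it. With
$\Lambda=\diag(j+\frac12)_{j=0}^{N-1}$, this gives
$$
\mi(J\cH-\cH J^*)=ww^*-e_0e_0^*,\qquad \Lambda\cH+\cH\Lambda=\xi ww^*-Jww^*-ww^*J^*.
$$
The first identity shows that $|e_0^*\eta|=|w^*\eta|$ on $\ker\cH$. Let
$\mathcal V=\{\eta\in\ker\cH:w^*\eta=0\}$ and take $\eta\in\mathcal V$. The first identity gives
$\cH J^*\eta=0$. Multiplying the second by $(J^*\eta)^*$ on the left and by $\eta$ on the right
gives $|w^*J^*\eta|^2=0$. So $\mathcal V$ is $J^*$-invariant. Every nonzero $J^*$-invariant
subspace contains $e_0$, but $w^*e_0=1$. Therefore, $\mathcal V=0$.
\end{proof}

Since $\cH'(\xi)=ww^*$, Lemma~\ref{lem-cross} shows that at each real root of $D_N$ exactly one
eigenvalue of $\cH$ vanishes, and its derivative is positive. The root is thus simple, and the
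number of positive eigenvalues increases by one across it. The substitution
$(\varepsilon,\delta)\mapsto(\varepsilon/\xi,\delta/\xi)$ is a congruence. After it, $\xi^{-1}\cH$
converges as $|\xi|\to\infty$ to $\int_0^1e^{\mi(\varepsilon-\delta)\tau}d\tau$, which is the
positive definite Gram matrix of the functions $(\mi\tau)^j/j!$. So $\cH$ is negative definite near
$\xi=-\infty$ and positive definite near $\xi=+\infty$. There are exactly $N$ crossings, and
Theorem~\ref{th-alg}(a) follows.

\subsection{Scattering of algebraic solitons}

Put $\ell(k)=\sqrt{\kappa\tan(k/2)}$ and $\zeta(k)=-\ell(k)^2$. Then
$$
\frac{\mi\kappa+\zeta(k)}{\mi\kappa-\zeta(k)}=e^{\mi k},\qquad
\zeta(k)+\frac1{\zeta(k)}=-2\omega(k).
$$
We now represent a vector by the first $N_m$ Taylor coefficients of a function of $k$ at each point
$k_m$, and a matrix by the corresponding coefficients of a function of $(k,l)$.

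\begin{lemma}\label{lem-jets}
Let Darboux data have the eigenvalues $\zeta(k_m)$ with multiplicities $N_m$. There is a real
analytic function $\vartheta_0$ near the points $k_m$ such that, up to \eqref{gauge}, $A$ is
multiplication by $\zeta(k)$ and
\begin{equation}\label{jets}
q_n=1,\quad p_n=\ell(k)e^{\mi\vartheta(k)},\quad
K_n=\frac{\ell(k)}{\ell(k)+\ell(l)}
-\sqrt{\sin k\sin l}\;\frac{e^{\mi\vartheta(k)-\mi\vartheta(l)}-1}{2\sin\frac{k-l}2},
\end{equation}
where $\vartheta(k)=kn-\omega(k)t+\vartheta_0(k)$. Conversely, every real $\vartheta_0$ gives
Darboux data.
\end{lemma}

\begin{proof}
The function $K_n$ in \eqref{jets} is analytic at $k=l$ and equals
$[p_n(k)\overline{p_n(l)}+\zeta(k)]/[\zeta(k)-\zeta(l)]$. It satisfies \eqref{constr}, and $q=1$
is a cyclic vector, which proves the converse. After the factor $e^{-\mi t/(2\zeta)}$ of
\eqref{zero} is restored by \eqref{gauge}, Lemma~\ref{lem-bil} shows that this function satisfies
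\eqref{Kev} for $k\ne l$. By analyticity, so do its Taylor coefficients. It therefore suffices to
match the given data at $(0,0)$.

If $A^*\eta=\zeta\eta$ with real $\zeta$, then $|p^*\eta|^2=-\zeta|q^*\eta|^2$ by \eqref{constr}.
Hence no eigenvector of $A^*$ is orthogonal to $p$ or to $q$. In particular, $q$ is a cyclic vector
of $A$, and there is a basis in which $A=\zeta(k)$ and $q=1$. Setting $l=k$ in \eqref{Syl} gives
$|p|^2=\ell^2$ modulo $(k-k_m)^{N_m}$. So $p=\ell e^{\mi\vartheta_0}$, where the first $N_m$
coefficients of $\vartheta_0$ at $k_m$ are fixed and real.

The off-diagonal blocks of $K$ are determined by \eqref{Syl}. In the $m$-th diagonal block, the
difference $Y$ between $K$ and \eqref{jets} satisfies $Y^*=-Y$ and $JY=YJ^*$. Thus $Y$ is a purely
imaginary Hankel matrix whose antidiagonals of index $r<N_m-1$ vanish. For $r\ge N_m-1$, adding
$\tau(k-k_m)^{r+1}$ to $\vartheta_0$ near $k_m$ adds $-\mi\tau\sin k_m$ to the $r$-th antidiagonal
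of \eqref{jets}. It changes neither $p$ nor the preceding antidiagonals. Taking
$r=N_m-1,\dots,2N_m-2$ in turn, we achieve $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-alg}(b)]
We treat $t\to+\infty$. For $t\to-\infty$, the coefficients $w_j$ are replaced by
$(-1)^j\bar w_j$, which affects neither Lemma~\ref{lem-cross} nor the real roots of the
determinant. Fix $m$ and a root $\xi=\xi_{N_m,j}$. Put $\mu=\sqrt{\omega''(k_m)t}$ and consider
$$
n=\omega'(k_m)t+\mu\xi+X,
$$
with $X$ in a bounded set. All estimates below are uniform on this set. By \eqref{gauge}, we may
expand in $\varepsilon=\mu(k-k_m)$ at $k_m$ and in $\varepsilon=t(k-k_{m'})$ at the other points
$k_{m'}$. In these variables,
\begin{align*}
\vartheta(k)-\vartheta(k_m)&=\xi\varepsilon-\frac{\varepsilon^2}2
+\frac1\mu\Big[(X+\vartheta_0'(k_m))\varepsilon
-\frac{\omega'''(k_m)}{6\omega''(k_m)}\varepsilon^3\Big]+\mathcal O(\mu^{-2}),\\
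\vartheta(k)-\vartheta(k_{m'})&=V_{m'}\varepsilon+o(1),\qquad
V_{m'}=\omega'(k_m)-\omega'(k_{m'})\ne0.
\end{align*}
Hence $p_n$, $q_n$, and the off-diagonal blocks of $K_n$ are bounded, and each block of $A$ tends
to a scalar matrix. The diagonal blocks of \eqref{jets} are
\begin{align*}
K^{mm}&=\tfrac12e_0e_0^*-\mi\sin k_m\,\big[\mu\cH(\xi)+Xww^*+\cH_1\big]+\mathcal O(\mu^{-1}),\\
K^{m'm'}&=-\mi t\sin k_{m'}\Big[\int_0^{V_{m'}}e^{\mi(\varepsilon-\delta)\tau}d\tau+o(1)\Big].
\end{align*}
Here $\cH$ has size $N_m$, and $\cH_1$ does not depend on $X$ and $t$. It is Hermitian because the
second term of $K_n$ in \eqref{jets} is anti-Hermitian. The integral is a definite matrix.

By Lemma~\ref{lem-cross}, $\ker\cH(\xi)$ is spanned by a vector $\eta$ with
$e_0^*\eta=1=|w^*\eta|$. We extend $\eta$ by zero to the other blocks. The compression of $K_n$ to
$\eta^\perp$ has an inverse of size $\mathcal O(\mu^{-1})$, while $K_n\eta$ and $\eta^*K_n$ are
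bounded. The Schur complement formula gives
$$
K_n^{-1}=\frac{\eta\eta^*}{\hat K}+o(1),\qquad
\hat K=\frac12-\mi(X-x^+_{m,j})\sin k_m,\qquad x^+_{m,j}:=-\eta^*\cH_1\eta .
$$
Put $\hat p=\ell(k_m)e^{\mi\vartheta(k_m)}\eta^*w$, so that $\eta^*p_n=\hat p+o(1)$. Then
\eqref{new} becomes
\begin{equation}\label{local}
U_n^{[N]}=\frac{\mi\kappa\hat p+o(1)}{(\zeta(k_m)-\mi\kappa)\overline{\hat K}+\ell(k_m)^2+o(1)}
=-e^{\mi k_m/2}(\eta^*w)\,e^{\mi\vartheta(k_m)}\,\mathcal U_{k_m}(X-x^+_{m,j})+o(1).
\end{equation}
Here we used $\ell(k)^2\pm\mi\kappa=\pm\mi\kappa e^{\mp\mi k/2}/\cos(k/2)$. The denominator stays
away from zero because $\cos k_m\ne0$. Formula \eqref{local} also defines $\varphi^+_{m,j}$.

It remains to show that nothing is left away from the $N$ solitons. By the proof of
Lemma~\ref{lem-jets}, Theorem~\ref{th-mass}(a) applies, and the total mass is $N\pi$. Its case
$N=1$ gives $\sum_n\arctan(|\mathcal U_k(n-x)|^2/\kappa)=\pi$ for every real $x$. Take windows of
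radius $r$ around the $N$ centers. Their mutual distances tend to infinity. Since
$|\mathcal U_k(X)|^2=\mathcal O(X^{-2})$, it follows from \eqref{local} that the windows carry mass
at least $N\pi-C/r-o(1)$, with $C$ independent of $r$. The remaining sites carry at most
$C/r+o(1)$. For large $r$ and $t$, each of them has $|U_n^{[N]}|^2\le\kappa$ and therefore
$|U_n^{[N]}|^2\le2\kappa\arctan(|U_n^{[N]}|^2/\kappa)$. The squared $\ell^2$ norm of the difference
in Theorem~\ref{th-alg}(b) is thus at most $C'/r+o(1)$. Since $r$ is arbitrary, it tends to zero.
\end{proof}

\subsection{Rational solutions of the continuous system}

We prove Corollary~\ref{cor}. The denominator $P_N(x,t)$ in \cite[Theorems 1 and 2]{ZHFP} is a
double Wronskian of size $2N$, built from a Jordan block with eigenvalue $-1$. Write its columns as
power series modulo $\varepsilon^{2N}$. Up to constant factors, they are
$$
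(\varepsilon-1)^{j+1}c_+(\varepsilon)e^{\mi\Psi},\qquad
(\varepsilon-1)^jc_-(\varepsilon)e^{-\mi\Psi},\qquad 0\le j<N,
$$
where $4\Psi=(\varepsilon-1)(t+x)+(\varepsilon-1)^{-1}(t-x)$. The series $c_\pm$ contain the free
parameters and have $c_\pm(0)\ne0$. The polynomial $\hat p_N$ is the principal part of $P_N$ on the
scale $x\sim\sqrt t$, that is,
$\hat p_N(\xi)=\lim_{t\to+\infty}t^{-N^2/2}P_N(\xi\sqrt t,t)$.

Column operations replace $(\varepsilon-1)^j$ by $\varepsilon^j$ in both groups. Dividing all
columns by $c_-e^{-\mi\Psi}$ is a triangular row operation, and it turns the second group into
$1,\dots,\varepsilon^{N-1}$. The factors $e^{\pm\mi\Psi}|_{\varepsilon=0}$ cancel. Hence $P_N$ is a
nonzero constant times $\det(F_{j+l+1})_{j,l=0}^{N-1}$, where
$$
\sum_{j\ge0}F_j\varepsilon^j
=\hat c(\varepsilon)\exp\Big(\mi x\varepsilon-\frac{\mi(t-x)\varepsilon^2}{2(1-\varepsilon)}\Big),
\qquad\hat c(0)=1,
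$$
and $\hat c$ does not depend on $(x,t)$. For $x=\xi\sqrt t$, we have $t^{-j/2}F_j\to w_j(\xi)$ as
$t\to+\infty$. So $\hat p_N$ is a nonzero multiple of $D_N$, and Theorem~\ref{th-alg}(a) applies.

\section{Solutions of arbitrary order on constant background}\label{sec-const}

Let $(U,R,Q)=(\varrho,\varrho,\varrho^{-1})$ with $\varrho>0$. In our variables, the two
eigenfunctions found in \cite{XP} are $(\phi,\psi)=(\varrho,-1)\,\mathcal E_n(-\varrho^2)$ and
$(\phi,\psi)=(\zeta,\varrho)\,\mathcal E_n(\zeta)$, where
$$
\mathcal E_n(\zeta)=\Big(\frac{\mi\kappa+\zeta}{\mi\kappa-\zeta}\Big)^n
e^{\frac{\mi}{2}(\zeta-\zeta^{-1})t}.
$$
They become dependent at $\zeta=-\varrho^2$, but the divided difference
$\mathcal F_n(\zeta)=[\mathcal E_n(\zeta)-\mathcal E_n(-\varrho^2)]/(\zeta+\varrho^2)$ is analytic
there. Expanding the initial values in the two eigenfunctions, we obtain for all Darboux data
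$$
p_n=\mathcal E_n(-\varrho^2)\,p+A\mathcal F_n(A)(p+\varrho q),\qquad
q_n=\mathcal E_n(-\varrho^2)\,q+\varrho\,\mathcal F_n(A)(p+\varrho q).
$$
With these vectors, \eqref{new} extends the one-breather solution of \cite{XP} to any number of
eigenvalues of any multiplicities. If $\spec A=\{-\varrho^2\}$, then $p_n$ and $q_n$ are
polynomials in $(n,t)$ times the unimodular factor $\mathcal E_n(-\varrho^2)$. By \eqref{Kev},
$K_n$ is then polynomial in $(n,t)$. This gives rational solutions for every $N$, and by
Theorem~\ref{th-DT} their components $R_n^{[N]}$ and $Q_n^{[N]}$ have no poles on
$\mathbb Z\times\mathbb R$.

\section{Conclusion}\label{sec-end}

The rational Darboux transformations of the semi-discrete MTM system are governed by the two matrix
identities \eqref{constr}. These identities treat isolated and embedded eigenvalues in the same
way, without a limiting procedure, and they force $K_n$ to be invertible on every background. The
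components $R_n$ and $Q_n$ are therefore always regular. The component $U_n$ can pass through
infinity, so a global theory of the Cauchy problem must either restrict the initial data or let
$U_n$ take values in the Riemann sphere.

We have described the long-time behavior only when all eigenvalues are embedded and differ from
$-2/h$. Data which mix embedded eigenvalues with multiple isolated ones are covered by
Theorems~\ref{th-DT} and~\ref{th-mass}, but their asymptotics are not derived here. The stability
of algebraic solitons under general perturbations also remains open.

\end{document}
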